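# On the error term in the mean square of $E(t)-2\pi\Delta^*(t/2\pi)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E^*(t)=E(t)-2\pi\Delta^*(t/2\pi)$. Ivić gave an asymptotic formula for $\int_0^T(E^*(t))^2dt$ with error $O(T^{7/6+\varepsilon})$. We prove an unconditional explicit formula for this integral with error $O(T^{17/15+\varepsilon})$. It reduces Ivić's exponent to $\max(17/15,\,1+\Theta/6)$, where $\Theta$ is the supremum of the real parts of the zeros of $\zeta(s)$. The recently announced bound $\Theta\le 7/8$ gives $55/48$. We also prove a corresponding omega-result.

## 1. Introduction

Let $d(n)$ be the divisor function and $\gamma$ Euler's constant. Put

$$\Delta(x)=\sum_{n\le x}d(n)-x(\log x+2\gamma-1),\qquad E(T)=\int_0^T|\zeta(\tfrac12+it)|^2dt-T\Big(\log\frac T{2\pi}+2\gamma-1\Big).$$

Atkinson's formula [1] shows that $E(t)$ resembles a rescaling of $\Delta^*(x)=-\Delta(x)+2\Delta(2x)-\frac12\Delta(4x)$. Jutila [11] studied the difference

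$$E^*(t)=E(t)-2\pi\Delta^*(t/2\pi)$$

and bounded its mean square over $[0,T]$ by $O(T^{4/3}\log^3T)$. The main theorem of Ivić [8] states that

$$\int_0^T(E^*(t))^2dt=T^{4/3}P_3(\log T)+\mathcal R(T),\qquad \mathcal R(T)\ll_\varepsilon T^{7/6+\varepsilon},\tag{1.1}$$

with a cubic polynomial $P_3$. He indicated that $T^\varepsilon$ could be replaced by a power of $\log T$, and that his method could not go below $7/6$. I know of no later improvement.

To state the results, put

$$G(s)=-\frac{2\pi}{3(s+3)}\Big(\frac{18}{\pi^3}\Big)^{s/3}\Gamma\Big(\frac{2s}3-1\Big)\sin\frac{\pi s}3,\qquad \mathcal M(T)=\frac1{2\pi i}\int_{(5/4)}\frac{\zeta^4(s)}{\zeta(2s)}G(s)T^{1+s/3}ds.$$

**THEOREM 1.** *Unconditionally,*

$$\int_0^T(E^*(t))^2dt=\mathcal M(T)+O_\varepsilon(T^{17/15+\varepsilon}).\tag{1.2}$$

We define $T^{4/3}P_3(\log T)$ as the residue at $s=1$ of the integrand of $\mathcal M(T)$, and $\mathcal R(T)$ by the equality in (1.1). The leading coefficient of $P_3$ is $G(1)/(27\pi^2)>0$.

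**THEOREM 2.** *Let $\Theta$ be the supremum of the real parts of the zeros of $\zeta(s)$. Then*

$$\mathcal R(T)\ll_\varepsilon T^{17/15+\varepsilon}+T^{1+\Theta/6+\varepsilon},\tag{1.3}$$

*and, for some $c>0$,*

$$\mathcal R(T)\ll T^{7/6}\exp\big(-c(\log T)^{3/5}(\log\log T)^{-1/5}\big).\tag{1.4}$$

*Conversely, if $\zeta(\rho)=0$, $\operatorname{Re}\rho>4/5$ and $\zeta(\rho/2)\ne0$, then*

$$\mathcal R(T)=\Omega_\pm(T^{1+\operatorname{Re}\rho/6}).\tag{1.5}$$

The preprint [15] establishes that $\zeta(s)\neq0$ for $\operatorname{Re}s>7/8$; slight refinements are in [13] and [18]. It is used only in the first of the following two consequences of (1.3).

**Corollary 1.** *By the theorem of [15], $\mathcal R(T)\ll_\varepsilon T^{55/48+\varepsilon}$.*

**Corollary 2.** *If $\Theta\le4/5$, in particular on the Riemann Hypothesis, then $\mathcal R(T)\ll_\varepsilon T^{17/15+\varepsilon}$.*

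By (1.5), the exponent $1+\Theta/6$ is exact whenever $\Theta>4/5$, unless some zero $\rho$ has $\rho/2$ as a zero too.

The main difficulty lies in the off-diagonal terms. In [8, (3.5)] they are said to contribute $O(T^{1+\varepsilon})$ by the method used for the mean square of $E(t)$. I could not justify that step. The product of the $m$-th term of Atkinson's sum and the $n$-th term of Voronoï's sum has a stationary point near $t=\pi n^2/(6(m-n))$, and such points occur in $[T,2T]$ once $n$ is of order $\sqrt T$ or larger. The second derivative test and Cauchy's inequality then give only $T^{6/5+\varepsilon}$. These terms are estimated in Section 3. Our argument does not assume (1.1), and so it also supplies a proof of (1.1).

On the Riemann Hypothesis, $\mathcal M(T)$ differs from the main term by $O(T^{13/12+\varepsilon})$, and I expect $13/12$ to be the true exponent for $\mathcal R(T)$. I have not proved this. The loss occurs at $n\asymp T^{3/5}$. Any exponent below $9/8$ would also call for cancellation in sums like $\sum d(n)d(n+1)e^{2\pi i\sqrt{n/3}}$.

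Several ideas are borrowed. The integral representation in Section 3 reverses a saddle point step of Atkinson [1]; see also Yang [19], who expressed $E$ and $\Delta$ as integral transforms of each other. Lemma 4(b) is an analogue of a mean value theorem of Robert and Sargos [16], and we deduce it from the decoupling theorem of Bourgain and Demeter [2]. Lemma 5 uses Jutila's application of Voronoï summation on Farey arcs [12], followed by a spacing argument in the manner of Iwaniec and Mozzochi [10].

We write $e(x)=e^{2\pi ix}$, and $X\prec Y$ for $X\ll_\varepsilon T^\varepsilon Y$. A quantity is *negligible* if it is $O(T^{-C})$ for every $C$. Norms are taken on $\mathbb R/\mathbb Z$, and $\|\cdot\|$ is the $L^2$ norm.

## 2. The necessary lemmas

Put $c_n=(-1)^nd(n)$ and $z=\sqrt{\pi n/(2t)}$, and let

$$f(t,n)=2t\operatorname{arsinh}z+\sqrt{2\pi nt+\pi^2n^2}-\frac\pi4,\qquad g(t,n)=\sqrt{8\pi nt}-\frac\pi4,$$

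$$A_n(t)=\Big(\frac{2t}\pi\Big)^{1/4}n^{-3/4}\frac{z\,e^{if(t,n)}}{(1+z^2)^{1/4}\operatorname{arsinh}z},\qquad B_n(t)=\Big(\frac{2t}\pi\Big)^{1/4}n^{-3/4}e^{ig(t,n)}.$$

The $t$-derivatives of the phases are $f'=2\operatorname{arsinh}z$ and $g'=2z$.

**LEMMA 1.** *Let $T\le t\le2T$, $\ell_n=\log(t/2\pi n)$ and $N'=t/2\pi+T/2-(T^2/4+Tt/2\pi)^{1/2}$. Then*

$$E(t)=\operatorname{Re}\sum_{n\le T}c_nA_n(t)-2\sum_{n\le N'}\frac{d(n)}{\sqrt n\,\ell_n}\cos\Big(t\ell_n-t+\frac\pi4\Big)+O(\log^2T),$$

$$\int_0^tE(u)du=\pi t+\operatorname{Im}\sum_{n\le T}\frac{c_nA_n(t)}{f'(t,n)}-2\sum_{n\le N'}\frac{d(n)}{\sqrt n\,\ell_n^2}\sin\Big(t\ell_n-t+\frac\pi4\Big)+O(T^{1/4}),$$

$$2\pi\Delta^*\Big(\frac t{2\pi}\Big)=\operatorname{Re}\sum_{n\le T}c_nB_n(t)+O(T^\varepsilon),$$

$$\int_0^t2\pi\Delta^*\Big(\frac u{2\pi}\Big)du=\frac{\pi t}4+\operatorname{Im}\sum_{n\ge1}\frac{c_nB_n(t)}{g'(t,n)}+O(T^{1/4}).$$

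The first formula is Atkinson's [1], the second is due to Hafner and Ivić [4] (see [7, Chapter 3]), and the third is in [6, Chapter 15]. The fourth follows from Voronoï's series for $\int_0^x\Delta(y)dy$ (see [6, Chapter 3]) and the identity $c_n=-d(n)+4d(n/2)-2d(n/4)$, where $d$ vanishes at non-integers.

**LEMMA 2.** *Let $N\ll T$, $\alpha_n\prec1$, and let $I\subset[T/2,3T]$ be an interval. Then*

$$\int_I\Big|\sum_{n\asymp N}\alpha_nA_n(t)\Big|^2dt\prec(T/N)^{1/2}|I|+T.$$

*The same holds with $B_n$, $(T/N)^{1/2}A_n'$ or $(T/N)^{1/2}B_n'$ in place of $A_n$. For $B_n$ and $\alpha_n\ll n^\varepsilon$ it also holds when $N>T$, with an extra factor $N^\varepsilon$.*

**Proof.** Square out. For $m\ne n$, one integration by parts gives

$$\int_IA_m\overline{A_n}\,dt\ll T(mn)^{-3/4}|\sqrt m-\sqrt n|^{-1}.\tag{2.1}$$

Summing (2.1) and adding the diagonal gives the bound. The other cases are identical. ∎

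For an interval $\mathcal I$ of $L$ integers, Fourier inversion gives

$$\max_{I\subset\mathcal I}\Big|\sum_{m\in I}z_m\Big|\le\int_{-1/2}^{1/2}\min(L,|\xi|^{-1})\Big|\sum_{m\in\mathcal I}z_me(m\xi)\Big|d\xi,\tag{2.2}$$

where $I$ runs over subintervals. In a mean value estimate that is uniform in the arguments of the coefficients, such a maximum therefore costs only logarithms.

**LEMMA 3.** *Let $h_0\ge1$, let $|b_h|\le1$ be supported on $h\asymp h_0$, and put*

$$U(z,\theta)=\max_I\Big|\sum_{h\in I}b_he(z\sqrt h+h\theta)\Big|.$$

*For any interval $\mathcal Z$ of length $\gg h_0^{3/2}$,*

$$\int_{\mathcal Z}\int_0^1U^6\,d\theta\,dz\ll|\mathcal Z|h_0^{3+\varepsilon},\qquad\int_{\mathcal Z}\sup_\theta U^6\,dz\ll|\mathcal Z|h_0^{4+\varepsilon}.$$

**Proof.** By [2, Theorem 2.2], if the points $\xi$ are $h_0^{-1}$-separated on a compact $C^2$ plane curve of non-vanishing curvature, then the mean of $|\sum b_\xi e(\xi\cdot x)|^6$ over any disc of radius $\gg h_0^2$ is $\ll h_0^\varepsilon(\sum|b_\xi|^2)^3$. Take $\xi=(h/h_0,\sqrt{h/h_0})$ and $x=(h_0\theta,\sqrt{h_0}\,z)$. Periodicity in $\theta$ and (2.2) give the first bound. The second follows because $U(z,\theta)\ll U(z,\theta')$ for $|\theta-\theta'|\le1/h_0$, by partial summation. ∎

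In the next two lemmas, $R$ and $N$ lie between fixed positive powers of $T$.

**LEMMA 4.** *Fix $C\geq2$, let $r,r_i$ run over the integers of $[R/C,CR]$, and put*

$$S^*(x,\theta)=\max_I\Big|\sum_{r\in I}e\Big(\frac xr+\frac{x\theta}{r^2}\Big)\Big|.$$

*(a) If $R^2\ll X\ll R^3$, then $\int_X^{2X}\sup_{|\theta|\le1}S^*(x,\theta)^6dx\prec X^2R$.*

*(b) For $\Lambda\ge1$, the number of solutions of*

$$\Big|\sum_{i=1}^6\frac{(-1)^i}{r_i}\Big|\le\frac\Lambda{R^3},\qquad\Big|\sum_{i=1}^6\frac{(-1)^i}{r_i^2}\Big|\le\frac\Lambda{R^3}$$

*is $\prec\Lambda^2R^3$.*

**Proof.** Let $C_1$ be a large constant. Suppose first that $C_1R^2\le X\ll R^3$, $X\le x\le2X$ and $|\theta|\le1+R^3/X$. Put $h_0=X/R^2$ and $\phi(r)=x/r+x\theta/r^2$. Since $|\theta|/R$ is small, we have $\phi''\asymp h_0/R$ and $\phi^{(j)}\ll h_0R^{1-j}$. Van der Corput's $B$-process [3, Lemma 3.6] gives

$$\sum_{r\in I}e(\phi(r))=\sum_{h\in-\phi'(I)}\phi''(r_h)^{-1/2}e\big(\phi^*(h)+\tfrac18\big)+O(R^{1/2}),$$

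where $\phi'(r_h)=-h$, $h\asymp h_0$ and $\phi^*(h)=\phi(r_h)+hr_h$. Solving for $r_h$, we find

$$\frac{d\phi^*}{dh}=r_h=\sqrt{x/h}+\theta+\kappa,\qquad\kappa=\theta^2\sqrt{h/x}\;\kappa_0\big(\theta\sqrt{h/x}\big),$$

with $\kappa_0$ analytic near $0$. As $\theta\ll R/h_0$, we have $\partial_\theta\kappa\ll1/h_0$ and $x\,\partial_x\kappa\ll R/h_0^2$.

Call a *cell* the product of an $x$-interval of length $\asymp Xh_0/R$ and a $\theta$-interval of length 2. For fixed $h$, $\kappa$ varies by $O(1/h_0)$ on a cell. Thus $\phi^*(h)$ is the sum of $2\sqrt{xh}+h\theta$, a function of $h$ depending only on the cell, and a function of bounded variation in $h$. Partial summation gives

$$S^*(x,\theta)\ll(R/h_0)^{1/2}U(2\sqrt x,\theta)+R^{1/2},$$

with coefficients $b_h$ depending only on the cell. On a cell, $2\sqrt x$ covers an interval of length $\asymp h_0^{3/2}$. By Lemma 3, the mean of $(S^*)^6$ over a cell is $\prec R^3$, and the mean of its supremum over $\theta$ is $\prec R^3h_0$.

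This proves (a) for $X\ge C_1R^2$. For smaller $X$, the second derivative test gives $S^*\ll R^{1/2}$, which suffices.

For (b), let $S(x,y)=\sum_re(x/r+y/r^2)$. Using Fejér kernels, the number of solutions is

$$\ll\Lambda^2R^{-6}\iint_{|x|,|y|\le R^3}|S(x,y)|^6dx\,dy.$$

Put $y=x\theta$ and split dyadically in $|x|$. The estimate on cells shows that the region $|x|\ge C_1R^2$ contributes $\prec R^9$ to the integral.

In the remaining region, of area $O(R^5)$, use $|S|^6\ll R^2|S|^4$. The mean of $|S|^4$ there is bounded by a constant times the number of solutions of

$$r_1^{-1}+r_2^{-1}-r_3^{-1}-r_4^{-1}\ll R^{-2},\qquad r_1^{-2}+r_2^{-2}-r_3^{-2}-r_4^{-2}\ll R^{-3}.$$

The first condition determines $r_2$ up to $O(1)$. Eliminating $r_2$ from the second gives $(r_1-r_3)(r_1-r_4)\ll R$. There are thus $\prec R^2$ solutions, and this region also contributes $\prec R^9$. ∎

Define

$$d_Q(n)=\sum_{q\le Q}\frac{\log n+2\gamma-2\log q}q\sum_{\substack{a\bmod q\\(a,q)=1}}e(-an/q).$$

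Ramanujan's sum is at most $(n,q)$ in absolute value, so $d_Q(n)\prec1$ in the ranges used below.

**LEMMA 5.** *Let $1\le H\le N^{2/3}$ and $Q=\sqrt H$, and let $W$ be a fixed smooth function of compact support. Put*

$$D(y,\theta)=\sum_n\big(d(n)-d_Q(n)\big)W\Big(\frac{n-y}H\Big)e(n\theta).$$

*Then*

$$\frac1N\int_{N/4}^{4N}\int_0^1|D(y,\theta)|^4d\theta\,dy\prec H^2+N.$$

**Proof.** Use the Farey dissection of order $[Q]$. The arc of $a/q$ contains the points $\theta=a/q+\beta$ with $|\beta|<1/(2qQ)$, and on it $|\beta|\le1/(qQ)$. Put $k(x)=W((x-y)/H)e(\beta x)$. Voronoï's formula [12, Theorem 1.7] states that

$$\sum_nd(n)e\Big(\frac{an}q\Big)k(n)=\frac1q\int(\log x+2\gamma-2\log q)k(x)dx+\mathcal E,$$

$$\mathcal E=\frac1q\sum_{m\ge1}d(m)\int\Big\{4e\Big(\frac{m\bar a}q\Big)K_0\Big(\frac{4\pi\sqrt{mx}}q\Big)-2\pi e\Big(-\frac{m\bar a}q\Big)Y_0\Big(\frac{4\pi\sqrt{mx}}q\Big)\Big\}k(x)dx,$$

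where $a\bar a\equiv1\pmod q$.

By Poisson summation, the sum with $d_Q(n)$ is the sum of the corresponding main terms for all reduced fractions $a'/q'$ with $q'\le Q$. If $a'/q'\ne a/q$, then $H|\theta-a'/q'|\ge Q/(2q')$, so this term is

$$\prec\frac H{q'}\big(1+H|\theta-a'/q'|\big)^{-3}\ll Q\big(1+H|\theta-a'/q'|\big)^{-2}.$$

The fractions are $1/H$-spaced. Hence $D=\mathcal E+O(T^\varepsilon H^{1/2})$, and it remains to treat $\mathcal E$.

The $K_0$-terms are negligible, since $\sqrt N/q\ge N^{1/6}$. For $z\ge1$ we have $Y_0(4\pi z)=z^{-1/2}\sum_\pm\Omega_\pm(z)e(\pm2z)$ with $z^j\Omega_\pm^{(j)}(z)\ll_j1$. After the substitution $x=y+Hs$, the $Y_0$-terms become two sums of the form

$$\frac{He(\beta y)}{\sqrt q}\sum_m\frac{d(m)}{(mN)^{1/4}}e\Big(-\frac{m\bar a}q\pm\frac{2\sqrt{my}}q\Big)I(m),$$

$$I(m)=\int W(s)\Omega(s,m)e\big(\beta Hs\pm\lambda\varsigma(s)\big)ds,\qquad\lambda=\frac{H\sqrt m}{q\sqrt y}.$$

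Here $\Omega$ has bounded derivatives in $s$ and $\log m$, and $\varsigma(s)=(2y/H)(\sqrt{1+Hs/y}-1)$. The function $\varsigma(s)-s$ and its derivatives are $O(H/N)$. Since $|\beta H|\le Q/q\le N/H$, integration by parts gives $I(m)\ll_C(1+|\beta H\pm\lambda|)^{-C}$. So only the $m$ with $\beta H\pm\lambda\prec1$ matter, and these satisfy $m\prec N/H$.

Restrict to dyadic ranges $q\asymp Q_1\le Q$ and $m\asymp M\prec N/H$. Cut the latter into $O(M/L)$ blocks $\mathcal I$ of at most

$$L=\min\big(M,\lceil Q_1\sqrt{MN}/H\rceil\big)$$

consecutive integers, all but one of full length. On a block, $\lambda$ and $I(m)$ have bounded variation. For given $q$ and $y$, each $\beta$ involves $\prec1$ blocks, and each block matters on a set of $\beta$ of measure $\prec1/H$. By partial summation, the integral of the fourth power over $\beta$ is therefore

$$\prec\frac{H^3}{Q_1^2MN}\sum_{\mathcal I}\max_{I\subset\mathcal I}\Big|\sum_{m\in I}d(m)e\Big(-\frac{m\bar a}q+z\sqrt m\Big)\Big|^4,\qquad z=\pm\frac{2\sqrt y}q.$$

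The mean over $y$ is dominated by a mean over a fixed range $|z|\ll\sqrt N/Q_1$. Remove the maximum by (2.2), and sum over $a$ and $q$ by applying the large sieve inequality to the square of the inner sum. Then take the mean over $z$. A block contributes $\prec Q_1^2+L$ times the number of solutions in $\mathcal I$ of

$$m_1+m_2=m_3+m_4,\qquad\sqrt{m_1}+\sqrt{m_2}-\sqrt{m_3}-\sqrt{m_4}\ll Q_1/\sqrt N.$$

These conditions imply $(m_1-m_3)(m_1-m_4)\ll M^{3/2}Q_1N^{-1/2}\prec L$, so there are $\prec L^2$ solutions. Since $L\prec Q_1NH^{-3/2}\le N/H$, the total is

$$\prec\frac{H^3}{Q_1^2MN}\cdot\frac ML(Q_1^2+L)L^2=\frac{H^3}N\Big(L+\frac{L^2}{Q_1^2}\Big)\prec H^2+N.\qquad∎$$

## 3. The terms with a stationary point

**PROPOSITION.** *Let $V$ be a fixed real smooth function supported in $[\frac12,2]$. Let $T^{1/2}\ll N\le T^{3/4}$, and let $\alpha_m\prec1$ be supported on $[N/8,8N]$. Then*

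$$\int_T^{2T}\sum_m\alpha_mA_m(t)\sum_nc_nV(n/N)\overline{B_n(t)}\,dt\prec T^{17/15}.\tag{3.1}$$

For the proof, put $R=(T/N)^{1/2}$ and $H=N^2/T$. Then

$$N=HR^2,\qquad T=HR^4,\qquad T^{1/8}\le R\ll T^{1/4},\qquad1\ll H\le N^{2/3}.$$

### Reduction to a mean square on the circle

Write $t=2\pi u$, $T_1=T/2\pi$ and $\delta=T^{1/8}/(10R)$. Take a smooth function $0\le w\le1$, supported in $[T_1,2T_1]$ and equal to 1 except within $\delta T_1$ of the end points, with $w^{(j)}\ll_j(\delta T)^{-j}$. By Cauchy's inequality and Lemma 2, inserting $w(u)$ in (3.1) costs $\prec R\delta T+T\ll T^{9/8}$.

Define, for large $x$,

$$\omega(x)=\Big(\log\frac{x+1/2}{x-1/2}\Big)^{-1}=x-\psi(x),\qquad\psi(x)=\frac1{12x}+O(|x|^{-3}).$$

The function $\psi$ is analytic for large complex $x$.

The phase $mx+u/\omega(x)$ is stationary at $x_0=(u/m+\frac14)^{1/2}$. There its value is $(f(t,m)+\frac\pi4)/2\pi$ and its second derivative is $2mx_0/(x_0^2-\frac14)$. Moreover $|A_m(t)|=\omega(x_0)(2/(mx_0))^{1/2}$.

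Likewise $ny+u/y$ is stationary at $y_0=(u/n)^{1/2}$, with value $(g(t,n)+\frac\pi4)/2\pi$ and second derivative $2n/y_0$, and $|B_n(t)|=(2y_0/n)^{1/2}$.

Let $b(x)=\chi(x/R)\omega(x)(x^2-\frac14)^{-1/2}$, where $\chi\in C_c^\infty(0,\infty)$ equals 1 on a sufficiently large fixed interval. For $T_1/2\le u\le3T_1$, the stationary phase expansion [5, Theorem 7.7.5] gives

$$A_m(2\pi u)=-2i\int b(x)e\Big(mx+\frac u{\omega(x)}\Big)dx+O(N^{-5/4}),$$

$$w(u)B_n(2\pi u)=-2i\int_0^\infty w(ny^2)e\Big(ny+\frac uy\Big)dy+O(N^{-5/4}).$$

Indeed, the phases have size $\sqrt{NT}$ and $\delta^2\sqrt{NT}\gg T^{1/2}$, so the errors are $\ll T^{1/4}N^{-3/4}(\delta^2\sqrt{NT})^{-1}\ll N^{-5/4}$. For all other real $u$, the last integral is $O((T+|u|)^{-C})$ for every $C$.

After summation over $m$ or $n$ the errors are $\prec1$. By Lemma 2 they contribute $\prec TR^{1/2}\ll T^{9/8}$ to (3.1).

We may now integrate over all real $u$ and use Parseval's formula in the variable $1/\omega(x)=1/y$. Up to $O(T^{9/8+\varepsilon})$, the integral (3.1) equals

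$$8\pi R^2\int_0^1\Big(\sum_m\alpha_me(m\theta)\Big)\overline{\Phi(\theta)}\,d\theta,$$

where

$$\Phi(\theta)=\sum_{x\equiv\theta\ (\mathrm{mod}\ 1)}a_0(x)\sum_nc_nV(n/N)\,w(n\omega(x)^2)\,e(n\omega(x))$$

and $a_0=b\omega^2/R^2$. The function $a_0$ is supported on $x\asymp R$, and $a_0^{(j)}\ll_j R^{-j}$. Since $R^2N=T$, it suffices by Cauchy's inequality to prove

$$\|\Phi\|^2\prec NT^{4/15}.\tag{3.2}$$

We shall use the following localization. If $a$ is supported on $x\asymp R$ and $a^{(j)}\ll_j1$, then $a(x)e(-n\psi(x))$ has $j$-th derivative $O(H^j)$ for $n\asymp N$. Hence, for $m\neq n$ and every $C$,

$$\int a(x)e(n\omega(x)-mx)dx\ll_CR\,(H/|m-n|)^C.\tag{3.3}$$

This applies to $a(x)=a_0(x)w(n\omega(x)^2)$, since $\delta R\geq1$. So the contributions of blocks of $n$ of length $O(H)$ have negligible inner product when the blocks are more than $T^\varepsilon H$ apart.

### The case $H\le R$

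Cut the range of $n$ into intervals $\mathcal B$ of length $H$, with contributions $\Phi_{\mathcal B}$. By (3.3), $\|\Phi\|^2\prec\sum_{\mathcal B}\|\Phi_{\mathcal B}\|^2+1$. We have

$$\Phi_{\mathcal B}(\theta)=\sum_{n\in\mathcal B}c_nV(n/N)e(n\theta)\sigma(n,\theta),\qquad\sigma(\nu,\theta)=\sum_{x\equiv\theta}a_0(x)w(\nu\omega(x)^2)e(-\nu\psi(x)).$$

For $0\le\theta\le1$, the difference $\psi(r+\theta)-\frac1{12}(r^{-1}-\theta r^{-2})$ has $r$-derivative $O(R^{-4})$, and $\nu\asymp N\le R^3$. Also $\psi$ and $\omega^2w'(\nu\omega^2)$ have supremum and variation $O(1/R)$ on $x\asymp R$, because $R^2/(\delta T)\ll1/R$. Partial summation in $r$ gives

$$|\sigma(\nu,\theta)|+R|\partial_\nu\sigma(\nu,\theta)|\ll\mathfrak S(\nu):=\sup_{|\vartheta|\le1}S^*(\nu/12,\vartheta).$$

Write $\sigma(n,\theta)=\sigma(\nu_0,\theta)+\int_{\nu_0}^n\partial_\nu\sigma\,d\nu$ with $\nu_0\in\mathcal B$. Minkowski's inequality and Parseval's formula yield

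$$\|\Phi_{\mathcal B}\|\prec H^{1/2}\Big(\mathfrak S(\nu_0)+R^{-1}\int_{\mathcal B}\mathfrak S(\nu)d\nu\Big).$$

Averaging over $\nu_0$ and using $H\le R$, we get $\|\Phi_{\mathcal B}\|^2\prec\int_{\mathcal B}\mathfrak S^2d\nu$. Lemma 4(a) and Hölder's inequality now give

$$\|\Phi\|^2\prec NRH^{1/3}\le N(HR^4)^{4/15},$$

which is (3.2).

### The case $H>R$: a trace estimate

Write $w(v)=\int\tilde w(\tau)v^{i\tau}d\tau$, where $\tilde w(\tau)\ll_C(1+|\tau|)^{-1}(1+\delta|\tau|)^{-C}$. The range $|\tau|>R$ is negligible, and $\int|\tilde w|\prec1$. So it suffices to prove $\|KF\|^2\prec NT^{4/15}$ uniformly for $|\tau|\le R$, where

$$F(\theta)=\sum_nc_nV(n/N)n^{i\tau}e(n\theta),\qquad(K\varphi)(\theta)=\sum_{r\in\mathbb Z}a(\theta+r)\varphi(\omega(\theta+r)),$$

and $a=a_0\omega^{2i\tau}$. Here $a^{(j)}\ll_j1$, and $K$ is an operator of norm $O(R)$ on $L^2(\mathbb R/\mathbb Z)$.

Put $P=(K^*K)^3$ and $e_n(\theta)=e(n\theta)$. We claim that

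$$\sum_{N/4\le n\le4N}\langle Pe_n,e_n\rangle\prec NR^3.\tag{3.4}$$

The adjoint $K^*$ has the same shape as $K$, with $\omega$ replaced by the inverse function $\omega^{-1}$ and $a$ by $(\bar a\circ\omega^{-1})(\omega^{-1})'$. Hence, for $|\theta|\le1$,

$$(P\varphi)(\theta)=\sum_{\mathbf r}a_{\mathbf r}(\theta)\varphi(\theta+\xi_{\mathbf r}(\theta)),$$

where $\mathbf r=(r_1,\dots,r_6)$, $r_i\asymp R$ and $a_{\mathbf r}^{(j)}\ll_j1$. The point $\theta+\xi_{\mathbf r}(\theta)$ is obtained from $\theta$ by applying in turn the maps $v\mapsto\omega^{-1}(v+r_i)-r_i$ for odd $i$ and $v\mapsto\omega(v+r_i)-r_i$ for even $i$. Each map moves its argument by $O(1/R)$. Therefore

$$\xi_{\mathbf r}(\theta)=-\frac1{12}\sum_{i=1}^6\frac{(-1)^i}{r_i+\theta}+O(R^{-3})\tag{3.5}$$

in a complex disc $|\theta|\le cR$. By Cauchy's estimates, (3.5) may be differentiated on $[-1,1]$, and $\xi_{\mathbf r}^{(j)}\ll_j R^{-3}$ there for $j\ge2$.

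Fix a smooth $v\ge0$, supported in $[-1,1]$, with $\sum_{k\in\mathbb Z}v(x-k)=1$. Fix also a non-negative $V_1\in C_c^\infty(0,\infty)$ equal to 1 on $[\frac14,4]$. Since $P$ is a positive operator, the sum in (3.4) is at most

$$\sum_{\mathbf r}\int v(\theta)a_{\mathbf r}(\theta)\sum_nV_1(n/N)e(n\xi_{\mathbf r}(\theta))\,d\theta.$$

Recall that $N>R^3$. If $|\xi_{\mathbf r}'(0)|>T^\varepsilon R^{-3}$, repeated integration by parts in $\theta$ shows that the term is negligible. If this fails but $|\xi_{\mathbf r}(0)|>T^{2\varepsilon}R^{-3}$, then $T^\varepsilon/N\le|\xi_{\mathbf r}|\le\frac12$ throughout $[-1,1]$, and the sum over $n$ is negligible.

By (3.5) and Lemma 4(b), only $\prec R^3$ vectors $\mathbf r$ remain. Each contributes $O(N)$, which proves (3.4).

### The case $H>R$: conclusion

Write $F=F^\sharp+F^\flat$, where $F^\sharp$ is obtained from $F$ by replacing $d(n)$ with $d_{\sqrt R}(n)$.

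By Poisson summation, $F^\sharp$ is negligible except within $T^\varepsilon R/N\le T^\varepsilon R^{-2}$ of the points $\frac12+a/q$ with $q\le\sqrt R$. For fixed $\theta$, the points $\omega(\theta+r)\equiv\theta-\psi(\theta+r)\pmod 1$ are $\gg R^{-2}$ apart and lie in an arc of length $O(1/R)$. Such an arc contains $O(1)$ of the points $\frac12+a/q$. So only $\prec1$ terms of $KF^\sharp(\theta)$ matter, and

$$\|KF^\sharp\|^2\prec R\|F^\sharp\|^2+1\prec RN.\tag{3.6}$$

Next we localize $F^\flat$ in both $n$ and $\theta$. Put $v_k(n)=V(n/N)n^{i\tau}v(n/H-k)$, so that $v_k^{(j)}\ll_j H^{-j}$. For $j$ modulo $[R]$, let $\eta_j$ be the 1-periodization of $v([R]\theta-j)$. Define

$$F_k(\theta)=\sum_n(-1)^n\big(d(n)-d_{\sqrt R}(n)\big)v_k(n)e(n\theta),\qquad\mu_{jk}=\|\eta_jF_k\|^2.$$

The operator $K$ moves supports by $O(1/R)$. Together with (3.3), this gives

$$\|KF^\flat\|^2\prec\sum_{j,k}\|K(\eta_jF_k)\|^2+1.\tag{3.7}$$

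We claim that

$$\sum_{j,k}\mu_{jk}\prec N,\qquad\sum_{j,k}\mu_{jk}^2\prec N\Big(\frac HR+R\Big).\tag{3.8}$$

The first bound follows from Parseval's formula. For the second, write $F_k=F_k^{(1)}+F_k^{(2)}$, corresponding to $d-d_{\sqrt H}$ and $d_{\sqrt H}-d_{\sqrt R}$.

Take $W=1$ on $[-2,2]$ in Lemma 5. If $|y-kH|\le H$, then $F_k^{(1)}$ is the convolution of $D(y,\cdot+\frac12)$ with $\sum_nv_k(n)e(n\theta)$, whose $L^1$ norm is $O(1)$. Averaging over $y$, we obtain

$$\sum_{j,k}\|\eta_jF_k^{(1)}\|^4\ll\frac1R\sum_k\|F_k^{(1)}\|_4^4\prec\frac N{RH}(H^2+N)=N\Big(\frac HR+R\Big).$$

By Poisson summation, $F_k^{(2)}$ is, up to a negligible error, a sum of peaks of height $\prec H/q$ and width $\prec1/H$. They are centred at the $1/H$-spaced points $\frac12+a/q$ with $\sqrt R<q\le\sqrt H$. Among the peaks with $q\asymp Q_1$, only $\prec Q_1^2/R$ meet the support of $\eta_j$. Hence $\|\eta_jF_k^{(2)}\|^2\prec H/R$. There are $O(RN/H)$ pairs $(j,k)$, and (3.8) follows.

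Discard the pairs with $\mu_{jk}<T^{-10}$, and put $u_{jk}=\eta_jF_k/\sqrt{\mu_{jk}}$. This unit vector is supported in the support of $\eta_j$. As $R<H$, its Fourier coefficients are negligible in total outside $|n-kH|\le T^\varepsilon H$.

The Gram matrix of the $u_{jk}$ therefore has $\prec1$ non-negligible entries in each row, so that $\sum_{j,k}|\langle u_{jk},\varphi\rangle|^2\prec\|\varphi\|^2$ for all $\varphi$. Let $\Pi$ be the projection on the frequencies in $[N/4,4N]$. Then $u_{jk}-\Pi u_{jk}$ is negligible. Jensen's inequality gives $\|Ku_{jk}\|^6\le\langle Pu_{jk},u_{jk}\rangle$. Thus, in terms of the Hilbert–Schmidt norm,

$$\sum_{j,k}\|Ku_{jk}\|^6\ll\sum_{j,k}\|P^{1/2}\Pi u_{jk}\|^2+1\prec\|P^{1/2}\Pi\|_{\rm HS}^2+1\prec NR^3,$$

by (3.4). From (3.7), (3.8) and Hölder's inequality,

$$\|KF^\flat\|^2\prec\Big(\sum\mu_{jk}\sum\mu_{jk}^2\sum\|Ku_{jk}\|^6\Big)^{1/3}+1\prec N(N+R^4)^{1/3}.$$

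Here $N^{1/3}\le T^{1/4}$, and $R^{4/3}\le T^{4/15}$ because $R^5<T$. With (3.6) this proves (3.2), and hence the Proposition. ∎

## 4. The proof of Theorem 1

For $T\le t\le2T$, write

$$E^*(t)=S(t)+Y(t),\qquad S=\operatorname{Re}\Sigma,\qquad\Sigma=\sum_{n\le T}c_n(A_n-B_n).$$

Unless limits are shown, $t$-integrals in this section are over $[T,2T]$.

**The contribution of $Y$.** In Lemma 1 the condition $n\le N'$ restricts $t$ to an interval, on which $\ell_n\gg1$. By the first derivative test, each of the two sums over $n\le N'$ has mean square integral

$$\prec\sum_{m,n\le T}(mn)^{-1/2}\min\big(T,|\log(m/n)|^{-1}\big)\prec T.$$

In particular $\int Y^2\prec T$.

Split $S=S_1+S_2$, where $S_1$ contains the terms with $n\le\sqrt T$. Lemma 2 gives $\int S_2^2\prec T^{5/4}$, so $\int S_2Y\prec T^{9/8}$. To treat $S_1$, put

$$Y_1(t)=\int_0^tE^*(u)du-\frac{3\pi t}4-\operatorname{Im}\sum_{n\le T}c_n\Big(\frac{A_n(t)}{f'(t,n)}-\frac{B_n(t)}{g'(t,n)}\Big).$$

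Differentiation gives $Y_1'=Y-\frac{3\pi}4+O(T^{-1/4})$ almost everywhere. By Lemma 1, $Y_1$ consists of a sum over $n\le N'$, the tail $n>T$ of Voronoï's series, and a term $O(T^{1/4})$. Hence $Y_1\prec T^{1/2}$ and, with Lemma 2 for the tail, $\int Y_1^2\prec T^{3/2}$.

Trivial estimation, the first derivative test and Lemma 2 give

$$S_1\prec T^{3/8},\qquad\int S_1\ll T^{3/4},\qquad\int S_1^2\prec T^{3/2},\qquad\int(S_1')^2\prec T^{3/4}.$$

Integrating $S_1Y_1'$ by parts, we find $\int S_1Y\prec T^{9/8}$. Finally $\int\Sigma^2\prec T$, since all its phases have derivative $\gg(\sqrt m+\sqrt n)/\sqrt T$. Therefore

$$\int(E^*(t))^2dt=\frac12\int|\Sigma|^2dt+O(T^{9/8+\varepsilon}).\tag{4.1}$$

**The off-diagonal terms.** The products $A_m\overline{A_n}$ and $B_m\overline{B_n}$ with $m\ne n$ contribute $\prec T$, by (2.1).

For $A_m\overline{B_n}$, use a smooth dyadic partition $1=\sum_NV(n/N)$. We have

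$$f'(t,m)-g'(t,n)=\sqrt{2\pi/t}\,(\sqrt m-\sqrt n)+O((m/T)^{3/2}).$$

Suppose that $m\notin[N/8,8N]$, or that $m\ne n$ and $N\le c\sqrt T$ for a small constant $c$. Then this derivative is $\asymp|\sqrt m-\sqrt n|/\sqrt T$ in absolute value. (In the first case use $\frac45z\le\operatorname{arsinh}z\le z$ for $z^2\le\pi/2$.) The second derivative is smaller by a factor $O(1/T)$. So the analogue of (2.1) holds, and these terms contribute $\prec T$.

There remain the blocks $N/8\le m\le8N$ with $N>c\sqrt T$. If $N>T^{3/4}$, such a block is $\prec T^{9/8}$ by Cauchy's inequality and Lemma 2. Otherwise it is $\prec T^{17/15}$ by the Proposition.

These blocks include some terms with $m=n$. Since $f'(t,n)-g'(t,n)$ is monotonic and of size $(n/T)^{3/2}$, the first derivative test gives

$$\sum_{c\sqrt T/2\le n\le T}d^2(n)\Big|\int A_n\overline{B_n}\,dt\Big|\prec\sum_{n\gg\sqrt T}T^2n^{-3}\ll T.\tag{4.2}$$

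Thus all the terms with $m\ne n$ contribute $\prec T^{17/15}$ to (4.1).

**The diagonal terms.** Put $a_1=(\pi^3/18)^{1/2}$. For $n\le T$,

$$\tfrac12|A_n-B_n|^2=(2t/\pi)^{1/2}n^{-3/2}\big(1-\cos(f-g)+O(n/T)\big),$$

$$f-g=a_1n^{3/2}t^{-1/2}+O(n^{5/2}T^{-3/2}).$$

The term $O(n/T)$ contributes $\prec T$. Replacing $f-g$ by $a_1n^{3/2}t^{-1/2}$ costs $\prec T$ for $n\le\sqrt T$, by the last formula. For $n>\sqrt T$ each of the two cosines contributes $\prec T$, as in (4.2). Adding the terms with $n>T$ also costs $\prec T$.

Now sum over the intervals $[2^{-j}T,2^{1-j}T]$, $j\geq1$. We obtain (1.2) with $\mathcal M(T)$ replaced by

$$\sqrt{\frac2\pi}\sum_{n=1}^\infty\frac{d^2(n)}{n^{3/2}}\int_0^Tt^{1/2}\big(1-\cos(a_1n^{3/2}t^{-1/2})\big)dt.\tag{4.3}$$

It remains to identify (4.3) with $\mathcal M(T)$. We have $a_1\sqrt{2/\pi}=\pi/3$ and

$$\int_0^\infty(1-\cos u)u^{z-2}du=-\Gamma(z-1)\sin\frac{\pi z}2\qquad(|\operatorname{Re}z|<1).$$

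Hence, for $|\operatorname{Re}s|<3/2$,

$$\int_0^\infty x^{s-1}\sqrt{\frac2\pi}\,x^{-3/2}\int_0^Tt^{1/2}\big(1-\cos(a_1x^{3/2}t^{-1/2})\big)dt\,dx=G(s)T^{1+s/3}.$$

In this strip $G(s)$ is regular and non-zero, and Stirling's formula gives

$$G(\sigma+it)\ll(1+|t|)^{2\sigma/3-5/2}.\tag{4.4}$$

Mellin inversion on $\sigma=5/4$ and the identity $\sum d^2(n)n^{-s}=\zeta^4(s)/\zeta(2s)$ show that (4.3) equals $\mathcal M(T)$. ∎

## 5. The proof of Theorem 2

Weyl's bound, the functional equation and convexity give $\zeta(\sigma+it)\ll|t|^{1/2-2\sigma/3+\varepsilon}$ for $0\le\sigma\le\frac12$, and $\zeta(\sigma+it)\ll|t|^{(1-\sigma)/3+\varepsilon}$ for $\frac12\le\sigma\le1$. With (4.4) it follows that, for small fixed $\eta>0$,

$$\zeta^4(s)G(s)\ll|t|^{-1-\eta}\qquad\big(\tfrac14+\eta\le\sigma\le\tfrac54,\ |t|\ge1\big).$$

We also have $1/\zeta(2s)\ll|t|^\varepsilon$ for $\sigma\ge\Theta/2+\eta$, by the argument of [17, Theorem 14.2]. Move the line of integration in $\mathcal M(T)$ to $\sigma=\Theta/2+\eta$. The only pole crossed is $s=1$, so

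$$\mathcal M(T)=T^{4/3}P_3(\log T)+O_\eta(T^{1+\Theta/6+\eta/3}).$$

With Theorem 1, this gives (1.3).

For (1.4), put $\log X=(\log T)^{3/5}(\log\log T)^{-1/5}$. Integrate along

$$\sigma=\tfrac12-c_0(\log X)^{-2/3}(\log\log X)^{-1/3}\quad(|t|\le X),\qquad\sigma=\tfrac12\quad(|t|\ge X),$$

and the two connecting segments. If $c_0$ is small, the Vinogradov–Korobov zero-free region [6, Chapter 6] shows that $1/\zeta(2s)\ll\log^{O(1)}(|t|+2)$ on and to the right of this contour. The integral over it is

$$\ll T^{7/6}\Big(\exp\big(-\tfrac13c_0\log T\,(\log X)^{-2/3}(\log\log X)^{-1/3}\big)+X^{-\eta/2}\Big),$$

which gives (1.4).

Finally, Mellin inversion gives

$$\int_0^\infty\mathcal M(T)T^{-2-s/3}dT=3\,\frac{\zeta^4(s)}{\zeta(2s)}G(s)\qquad(1<\sigma<\tfrac32).$$

By (4.3) we have $\mathcal M(T)\ll T^{3/2}$, so the part of this integral over $(0,1)$ is regular for $\sigma<3/2$. The transform over $[1,\infty)$ of the error term in (1.2) is regular for $\sigma>2/5$. Consequently

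$$\int_1^\infty\mathcal R(T)T^{-2-s/3}dT$$

equals $3\zeta^4(s)G(s)/\zeta(2s)$, minus its principal part at $s=1$, plus a function regular for $2/5<\sigma<3/2$.

The transform therefore continues meromorphically to $\sigma>2/5$ and has no singularity at any real $s>2/5$. Under the hypotheses of (1.5), it has a pole at the non-real point $\rho/2$, because $G(\rho/2)\ne0$. Landau's oscillation theorem, applied as in [14, §15.1], now gives (1.5). ∎
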